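\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathsf G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\ba}{\bar a}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}
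\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A complete derived invariant for graded Ginzburg algebras and Fukaya categories of plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to Morita equivalence the Ginzburg dg algebras, with zero potential, of all finite connected graded quivers in Calabi--Yau dimension $n\ge2$, and their Koszul duals, the graded zigzag algebras. The underlying graph together with its Maslov class is a complete invariant. There is no restriction on the degrees, on loops or multiple arrows, or on the base field. Hence, for $n\ge 3$, the wrapped Fukaya category of a plumbing of copies of $T^*S^n$, with any grading structure, determines the plumbing graph.

The main step is to lift an arbitrary equivalence to a universal abelian covering, where the graph can be read off from an Auslander--Reiten quiver. The same method gives a sharp lower bound for the number of intersections in a generating collection of spherical objects, and shows that a collection attaining the bound reproduces the graph.
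\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebras with very different quivers can have equivalent derived categories. To classify a family of algebras up to derived equivalence, one therefore has to find out which part of a presentation survives an arbitrary change of generator. When the derived categories are Fukaya categories, this amounts to asking how much of the geometry the category remembers.

For surfaces the answer is known. Lekili and Polishchuk \cite{LP} attached a graded surface with stops to each homologically smooth graded gentle algebra, and conjectured that it is a complete derived invariant. This was proved by Jin, Schroll and Wang \cite{JSW} and extended by Opper \cite{Op}. A surface with boundary is a thickening of a graph, but the graph is far from being an invariant. What survives is the topology of the surface, the stops, and a short list of numbers derived from winding numbers.

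The higher-dimensional counterpart of a thickened graph is a plumbing of copies of $T^*S^n$ along a graph. Wrapped Fukaya categories of plumbings were computed by Etg\"u and Lekili \cite{EL} for $n=2$, by Asplund \cite{As} for $n\geq 3$, and by Karabas and Lee \cite{KL} for arbitrary signs and grading structures; see \cite{JKL} for their proper modules. For $n\ge3$, the Ginzburg dg algebra \cite{Gi,Ke11} of every graded quiver arises in this way. Karabas and Lee also give sufficient conditions for two such algebras to be Morita equivalent.

In this paper we determine exactly when they are Morita equivalent. One case of the problem is accessible through cluster theory. If $n\geq 3$ and the quiver is acyclic and concentrated in degree zero, then the quotient of the perfect derived category by the finite-dimensional modules is a higher cluster category \cite{Am,Gu}, and one can compare such categories through their Auslander--Reiten quivers, see for example \cite{Zh}. For general degrees this quotient need not be Hom-finite, and the perfect derived category need not contain a silting object (Proposition~\ref{Prop:silting}). To our knowledge, no classification was available in this generality.

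We now state the results precisely.

\subsection{A complete derived invariant}
Let $Q$ be a finite connected graded quiver and let $n\ge 2$. The Ginzburg dg algebra $\Gamma_n(Q)$ is obtained from the path algebra of $Q$ by adding a reverse arrow $\alpha^*$ of degree $2-n-|\alpha|$ for each arrow $\alpha$ and a loop $u_v$ of degree $1-n$ at each vertex $v$. Its differential is given by $\partial(\sum_v u_v)=\sum_\alpha[\alpha,\alpha^*]$. The Ext-algebra of the simple modules at the vertices is a graded zigzag algebra $Z_n(Q)$. The \emph{Maslov class} of $Q$ is the class in the first integral cohomology of the underlying graph given by the cochain
\[\alpha\longmapsto|\alpha^*|-|\alpha|.\]

\begin{Thm}[Special case of Theorem \ref{Thm:main}]\label{Thm:A}
Let $n\ge2$ and let $Q$ and $Q'$ be finite connected graded quivers. Over any field, the following are equivalent.
\begin{enumerate}[\rm(i)]
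\item $\Gamma_n(Q)$ and $\Gamma_n(Q')$ are Morita equivalent.
\item $Z_n(Q)$ and $Z_n(Q')$ are Morita equivalent as dg algebras.
\item There is an isomorphism of the underlying graphs which identifies the Maslov classes.
\end{enumerate}
\end{Thm}

Theorem~\ref{Thm:main} also covers the skew versions of these algebras, in which the commutators carry arbitrary non-zero scalars. The scalars contribute one further invariant, a cohomology class with coefficients in $\Bbbk^\times$.

The proof uses a second grading, by the lattice $L\cong\Z\oplus H_1(G;\Z)$, where $G$ is the underlying graph. We show that the images of the standard generators under an equivalence admit $L$-gradings (Section~\ref{Sec:lifts}), and that these gradings force the equivalence to have an $L$-graded counterpart (Section~\ref{Sec:generators}). The $L$-graded singularity category is the derived category of a quiver covering $G$, and it determines both $G$ and the Maslov class (Section~\ref{Sec:reconstruction}).

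Several ideas here have precedents. Rouquier \cite{Ro} transported gradings along derived equivalences of finite-dimensional algebras by means of maximal tori, and Amiot and Oppermann \cite{AO} used gradings to compare derived and cluster equivalences. The principle that rigid objects admit gradings appears in \cite{KMV} and, for Fukaya categories, in \cite{Se}; see \cite{GG} for the earlier theory of gradable modules. Proposition~\ref{Prop:Happel} is a version of Happel's theorem on repetitive algebras \cite{Ha}.

\subsection{Fukaya categories of plumbings}
Combined with \cite{KL}, the classification has the following geometric consequence.

\begin{Cor}[Corollary \ref{Cor:plumbing}]
Let $n\ge3$ and let $M$ and $M'$ be plumbings of copies of $T^*S^n$ along finite connected graphs, with arbitrary signs and grading structures. If their wrapped Fukaya categories are Morita equivalent, then there is an isomorphism of the two graphs which identifies the Maslov classes. In particular, Liouville isomorphic plumbings have isomorphic graphs.
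\end{Cor}

Thus, unlike in the case of surfaces, the category remembers the whole graph, and it remembers the grading up to the finite automorphism group of the graph. We make no claim about plumbings with $n=2$, whose wrapped Fukaya categories are described by multiplicative preprojective algebras.

\subsection{Generating collections of spherical objects}
The category $\per Z_n(Q)$ has many other generating collections of spherical objects, for instance those obtained by mutation. Their Ext-algebras are usually not zigzag algebras. The next result singles out the graph among all of them. We write $b_1$ for the first Betti number.

\begin{Thm}[Special case of Theorem \ref{Thm:spherical}]\label{Thm:B}
Let $X_1,\dots,X_r$ generate $\per Z_n(Q)$, and suppose that $\Hom^*(X_i,X_i)\cong\Bbbk\oplus\Bbbk[-n]$ for all $i$. Let $G$ be the underlying graph of $Q$. Then
\[\sum_{i<j}\dim\Hom^*(X_i,X_j)\ \ge\ r-1+b_1(G).\]
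If equality holds, then the graph with $\dim\Hom^*(X_i,X_j)$ edges between $i$ and $j$ for $i\neq j$ is isomorphic to $G$, by an isomorphism which identifies the Maslov classes.
\end{Thm}

\section*{Conventions}
We fix a field $\Bbbk$ and an integer $n\ge2$. Paths are composed from left to right and maps from right to left. We use right modules over zigzag algebras and left modules over Ginzburg algebras. For a dg algebra $A$, we write $\D(A)$ for the derived category, $\per A$ for its compact objects and $\D_{\fd}(A)$ for the objects with finite-dimensional total cohomology. A \emph{Morita equivalence} is an equivalence of derived categories given by a dg bimodule. A set of objects \emph{generates} a triangulated category if no proper thick subcategory contains it. We put $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$.

In Sections \ref{Sec:reconstruction}--\ref{Sec:lifts}, the field $\Bbbk$ is algebraically closed.

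\section{Zigzag algebras and Ginzburg algebras}

\subsection{Decorated graphs and their algebras}
A \emph{graph} $G$ consists of a finite set $G_0$ of vertices, a finite set $G_1$ of oriented edges, source and target maps $s,t$, and a fixed-point-free involution $a\mapsto\ba$ of $G_1$ with $s(\ba)=t(a)$. Loops and multiple edges are allowed. Graphs are connected unless stated otherwise. For an abelian group $K$, the group $H^1(G;K)$ consists of the functions $\varphi\colon G_1\to K$ with $\varphi(\ba)=-\varphi(a)$, modulo the coboundaries $a\mapsto h(t(a))-h(s(a))$.

\begin{Def}
A \emph{decorated graph} $\G=(G,d,c)$ is a graph with functions $d\colon G_1\to\Z$ and $c\colon G_1\to\Bbbk^\times$ such that
\[d(a)+d(\ba)=n,\qquad c(a)c(\ba)=1.\]
Its \emph{Maslov class} $\mu\in H^1(G;\Z)$ is the class of $a\mapsto d(a)-d(\ba)$. Two decorated graphs $\G$ and $\G'$ are \emph{equivalent} if there is an isomorphism $f\colon G\to G'$ with $f^*\mu'=\mu$ and $f^*[c']=[c]$ in $H^1(G;\Bbbk^\times)$.
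\end{Def}

Given $\G$, choose scalars $\varepsilon(a)\in\Bbbk^\times$ with
\begin{equation}\label{eq:epsilon}
\varepsilon(a)=(-1)^{d(a)d(\ba)}c(a)\,\varepsilon(\ba).
\end{equation}

\begin{Def}
\begin{enumerate}[\rm(1)]
\item The \emph{zigzag algebra} $Z(\G)$ has a basis consisting of orthogonal idempotents $e_v$ of degree $0$, elements $a=e_{s(a)}ae_{t(a)}$ of degree $d(a)$, and elements $\omega_v=e_v\omega_ve_v$ of degree $n$, where $v\in G_0$ and $a\in G_1$. The only non-zero products among the $a$ and the $\omega_v$ are $a\ba=\varepsilon(a)\omega_{s(a)}$. The differential is zero.
\item The \emph{Ginzburg algebra} $\Gamma(\G)$ is the dg path algebra with arrows $x_a\colon s(a)\to t(a)$ of degree $1-d(a)$ and loops $u_v$ of degree $1-n$, where $\partial x_a=0$ and
\[\partial u_v=-\sum_{s(a)=v}(-1)^{d(a)(1-d(\ba))}\varepsilon(a)\,x_ax_{\ba}.\]
\end{enumerate}
\end{Def}

Up to rescaling arrows, these algebras do not depend on the choice of $\varepsilon$. The contribution of an edge $\{a,\ba\}$ to $\sum_v\partial u_v$ is a non-zero multiple of
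\begin{equation}\label{eq:commutator}
x_ax_{\ba}-(-1)^{|x_a||x_{\ba}|}c(\ba)\,x_{\ba}x_a .
\end{equation}
So for $c=1$ we recover $\Gamma_n(Q)$ and $Z_n(Q)$, where the arrows of $Q$ are the $x_a$ for one orientation $a$ of each edge. Ungraded zigzag algebras and their skew versions were studied in \cite{HK,Co}.

\begin{Lem}\label{Lem:sufficient}
If $\G$ and $\G'$ are equivalent, then $Z(\G)$ is Morita equivalent to $Z(\G')$, and $\Gamma(\G)$ is Morita equivalent to $\Gamma(\G')$.
\end{Lem}
\begin{proof}
We may assume $G=G'$. Rescaling the $\omega_v$, respectively the $u_v$, changes $c$ by an arbitrary coboundary. Since $\mu=\mu'$ and $H^1(G;\Z)$ is torsion-free, $d'-d$ is the coboundary of a function $m\colon G_0\to\Z$. Shift the projective module at each vertex $v$ by $\pm m(v)$. The dg endomorphism algebra of the resulting generator has the same presentation, with $d$ replaced by $d'$ and with possible changes of sign of the $u_v$. In \eqref{eq:epsilon} and \eqref{eq:commutator} the sign changes by $(-1)^{(n+1)(m(t(a))-m(s(a)))}$. This is a coboundary, so $[c]$ is unchanged.
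\end{proof}

\subsection{Koszul duality}\label{Subsec:Koszul}
Write $Z=Z(\G)$, $\Gamma=\Gamma(\G)$ and $P_v=e_vZ$. Let $\cM$ be the dg category of dg $Z$-modules of the form $(V\otimes Z,\delta)$. Here $V=\bigoplus_vV_v$ is a finite-dimensional graded vector space, $V\otimes Z$ stands for $\bigoplus_vV_v\otimes P_v$, and $\delta$ is any differential. Such a module is \emph{minimal} if the entries of $\delta$ lie in $\rad Z$. Since $\rad Z$ is nilpotent, a homotopy equivalence between minimal modules is an isomorphism.

The element $\Theta=\sum_a x_a\otimes a+\sum_v u_v\otimes\omega_v$ satisfies $\partial\Theta+\Theta^2=0$, and identifies $\Gamma$ with the cobar construction of the dual coalgebra of $Z$. We recall the resulting duality, see \cite[Chapter 2]{LH} and \cite[Section 6]{Po}. The assignment $V\mapsto(V\otimes Z,\partial_V+\Theta)$ induces a triangle equivalence
\[\D_{\fd}(\Gamma)\simeq H^0\cM,\]
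and every object is isomorphic to a minimal one, whose space $V$ is the cohomology of the $\Gamma$-module. We use this equivalence as an identification. The simple $\Gamma$-module at $v$ corresponds to $P_v$. The thick subcategory $\cP\subset H^0\cM$ generated by the $P_v$ is $\per Z$. For $X\in\cP$, the complex underlying the $\Gamma$-module is $X\otimes^{\mathbf L}_Z(Z/\rad Z)$.

A one-dimensional $\Gamma$-module, placed at the vertex $v$ and in degree $0$, has the form
\[P_v^z=(P_v,z),\qquad z\in(e_vZe_v)^1,\quad z^2=0.\]
As $n\geq 2$, we have $z=\sum z_aa$, where $a$ runs over the loops at $v$ with $d(a)=1$, and $x_a$ acts by the scalar $z_a$. These $x_a$ act nilpotently on the cohomology of every object of $\cP$. Hence
\begin{equation}\label{eq:nilpotent}
P_v^z\in\cP\quad\text{if and only if}\quad z=0.
\end{equation}

Let $U_v$ be the span of the loops $a$ at $v$ with $d(a)=1$ and $c(a)=1$. By \eqref{eq:epsilon}, its elements are the graded central elements of degree one in $e_vZe_v$, and they square to zero. The endomorphism complex of $P_v^z$ is $(e_vZe_v,[z,-])$, so
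\begin{equation}\label{eq:central}
z\in U_v\quad\text{if and only if}\quad \dim\Hom^*(P_v^z,P_v^z)=\dim e_vZe_v .
\end{equation}
By \eqref{eq:commutator}, for $z=(z_v)\in\bigoplus_vU_v$ the substitution $x_a\mapsto x_a+z_ae_{s(a)}$ is an automorphism of $\Gamma$. It induces a Morita autoequivalence $\theta_z$ with $\theta_z(P_v)=P_v^{z_v}$.

\subsection{Weights}\label{Subsec:weights}
\begin{Def}
Let $L$ be a lattice and $0\ne\sigma\in L$. A \emph{weighting} of $G$ is a function $\wt\colon G_1\to L$ with $\wt(a)+\wt(\ba)=\sigma$. It is \emph{universal} if the induced homomorphism $H_1(G;\Z)\to L/\Z\sigma$ is bijective.
\end{Def}

Universal weightings exist. Choose an orientation and a spanning tree of $G$, let $L$ be free on $\sigma$ and the positively oriented edges outside the tree, and give the positively oriented edges of the tree weight zero. For a universal weighting, $\sigma$ is primitive. Moreover, an oriented edge is determined by its source, target and weight, since two distinct parallel edges differ by a non-zero homology class.

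\begin{Lem}\label{Lem:potential}
Let $\wt$ be a universal weighting, $K$ an abelian group and $\kappa\in K$. Let $\varphi\colon G_1\to K$ satisfy $\varphi(a)+\varphi(\ba)=\kappa$. Then there are a homomorphism $\ell\colon L\to K$ with $\ell(\sigma)=\kappa$ and a function $h\colon G_0\to K$ such that
\[\varphi(a)=\ell(\wt a)+h(t(a))-h(s(a)).\]
\end{Lem}
\begin{proof}
Choose $\ell_0\colon L\to K$ with $\ell_0(\sigma)=\kappa$. Then $\varphi-\ell_0\circ\wt$ defines a class in $H^1(G;K)=\Hom(L/\Z\sigma,K)$. Add this homomorphism to $\ell_0$.
\end{proof}

Fix a universal weighting. Applying the lemma to $c$ and rescaling the $\omega_v$, we may and will assume that
\begin{equation}\label{eq:chi}
c(a)=\chi(\wt a)\qquad\text{for a character $\chi\colon L\to\Bbbk^\times$ with $\chi(\sigma)=1$.}
\end{equation}

The algebras $Z$ and $\Gamma$ carry a second grading by $L$, called \emph{weight}. The elements $a$, $\omega_v$, $x_a$, $u_v$ have weights $\wt a$, $\sigma$, $-\wt a$, $-\sigma$. Thus the torus $T$ with character lattice $L$ acts on both algebras and fixes $\Theta$.

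Let $\D^L(Z)$ be the derived category of $L$-graded dg $Z$-modules. We write $\sh l$ for the functor which raises weights by $l$, and $\per^LZ$ for the subcategory of compact objects, which is generated by the $P_v\sh l$. If $\pi\colon\D^L(Z)\to\D(Z)$ forgets the weights, then
\begin{equation}\label{eq:pushdown}
\Hom^*(\pi X,\pi Y)=\bigoplus_{l\in L}\Hom^*(X\sh l,Y)\qquad\text{for } X\in\per^LZ .
\end{equation}

\section{Recovering the graph from the weighted derived category}\label{Sec:reconstruction}

In this section we solve the classification problem for equivalences which respect weights.

\begin{Thm}\label{Thm:reconstruction}
Let $\G$ and $\G'$ be decorated graphs with universal weightings in the same pair $(L,\sigma)$. Suppose that $\Phi\colon\D^L(Z(\G))\to\D^L(Z(\G'))$ is a $\Bbbk$-linear triangle equivalence with $\Phi(Y\sh l)\cong\Phi(Y)\sh l$ for all $Y$ and $l$. Then there is an isomorphism $f\colon G\to G'$ with $f^*\mu'=\mu$, which is compatible with the identifications of $H_1(G;\Z)$ and $H_1(G';\Z)$ with $L/\Z\sigma$.
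\end{Thm}

The proof is given in Subsection~\ref{Subsec:reconstruction}.

\subsection{The covering}
Consider the quiver with vertex set $G_0\times L$ and arrows
\[(s(a),l)\longrightarrow(t(a),l+\wt a),\qquad a\in G_1,\ l\in L.\]
The group $L$ acts on it by translation. The $L$-graded $Z$-modules are the modules over a locally bounded category $\Lambda$ with this quiver. Let $S_x$ be the simple $\Lambda$-module at $x$ and $\mathbf P_x$ its projective cover. Then
\begin{equation}\label{eq:projective}
\soc\mathbf P_x=S_{x+\sigma},\qquad \rad\mathbf P_x/\soc\mathbf P_x=\bigoplus_{x\to y}S_y,
\end{equation}
and $\mathbf P_x$ is the injective hull of $S_{x+\sigma}$.

Apply Lemma~\ref{Lem:potential} to the constant function $1$ and to $d$. We obtain integer-valued functions $\lambda$ and $p$ on $G_0\times L$ such that, for each arrow $x\to y$ lying over $a$,
\[\lambda(y)-\lambda(x)=1,\qquad p(y)-p(x)=d(a),\]
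while $\lambda(x+\sigma)=\lambda(x)+2$ and $p(x+\sigma)=p(x)+n$. We call $\lambda(x)$ the \emph{level} of $x$.

Shifting the component at $x$ of a dg module by $p(x)$ makes all arrows act in degree zero. This identifies $\D^L(Z)$ with the derived category of ordinary $\Lambda$-modules. The one-dimensional dg module $T_x$, placed at $x$ in cohomological degree zero, corresponds to $S_x[p(x)]$. The category $\per^LZ$ corresponds to the bounded complexes of finitely generated projective modules.

For $j\in\Z$, let $H_j$ be the full subquiver on the vertices of levels $j$ and $j+1$. It has no paths of length two. Each $\sigma$-orbit of vertices meets $H_j$ exactly once. The underlying graph of $H_j$ is the connected covering $\widetilde G$ of $G$ with deck group $L/\Z\sigma\cong H_1(G;\Z)$.

\subsection{The singularity category}
Let $\D^L_{\fd}(Z)$ consist of the objects with finite-dimensional total cohomology, and put
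\[\cS=\D^L_{\fd}(Z)/\per^LZ.\]
We write $\rep H_j$ for the category of finite-dimensional representations of $H_j$.

\begin{Prop}\label{Prop:Happel}
For each $j$, extension by zero induces a triangle equivalence $\D^{\mathrm b}(\rep H_j)\simeq\cS$.
\end{Prop}
\begin{proof}
A minimal projective resolution over $\Lambda$ of a representation of $H_j$ only involves vertices of level at least $j$. It restricts to a projective resolution over $H_j$. So $\D^{\mathrm b}(\rep H_j)$ is identified with the thick subcategory $\cH$ of $\D^L_{\fd}(Z)$ generated by the simple modules of levels $j$ and $j+1$.

Let $P$ be a bounded complex of finitely generated projective modules. A non-zero map $\mathbf P_y\to\mathbf P_x$ forces $\lambda(y)\ge\lambda(x)$. Hence the summands of level less than $j$ form a subcomplex $P'$, and the quotient $P''$ consists of summands of level at least $j$. We have $\Hom^*(P',\cH)=0$. The terms of $P''$ are injective with socles of level at least $j+2$, so $\Hom^*(\cH,P'')=0$. Thus every morphism from an object of $\cH$ to a perfect complex factors through a perfect complex which is left orthogonal to $\cH$. By the calculus of fractions, $\cH\to\cS$ is fully faithful.

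Its essential image is a triangulated subcategory. Since $\mathbf P_x$ vanishes in $\cS$, \eqref{eq:projective} shows that if this subcategory contains the simple modules of two consecutive levels, then it contains those of the two neighbouring levels. It therefore contains all simple modules, and equals $\cS$.
\end{proof}

Suppose that $b_1(G)>0$. Then $H_j$ is infinite, connected, locally finite and has no infinite path. We recall the following from \cite[Sections 4 and 7]{BLP}. The category $\D^{\mathrm b}(\rep H_j)$ has Auslander--Reiten triangles. Its Auslander--Reiten quiver consists of components of shape $\Z A_\infty$ and of the shifts of a connecting component of shape $\Z H_j^{\mathrm{op}}$. The vertices of these shifts are the pairwise non-isomorphic objects $\tau^mP[i]$, where $m,i\in\Z$ and $P$ is an indecomposable projective representation.

\begin{Prop}\label{Prop:AR}
Suppose that $b_1(G)>0$.
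\begin{enumerate}[\rm(a)]
\item The objects $T_x[i]$ of $\cS$, for $x\in G_0\times L$ and $i\in\Z$, are pairwise non-isomorphic. They are exactly the vertices of the Auslander--Reiten components which are not of shape $\Z A_\infty$.
\item The number of arrows from $T_{(v,l)}$ to $T_{(w,l')}[i]$ in the Auslander--Reiten quiver of $\cS$ is the number of oriented edges $a$ from $v$ to $w$ with $\wt a=l'-l$ and $d(a)=1-i$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $y$ be a vertex and put $j=\lambda(y)-1$. The projective representation of $H_j$ at $y$ is $S_y$. The injective representation at $y$ is $\rad\mathbf P_{y-\sigma}$, which is isomorphic to $S_{y-\sigma}[-1]$ in $\cS$. Hence
\begin{equation}\label{eq:tau}
\tau S_y\cong S_{y-\sigma}[-2].
\end{equation}
For $x$ of level $j$, the projective representation at $x$ is $\mathbf P_x/\soc\mathbf P_x\cong S_{x+\sigma}[1]$. So the indecomposable projective representations of $H_j$ are shifts of simple $\Lambda$-modules, one from each $\sigma$-orbit. By \eqref{eq:tau}, the objects $\tau^mP[i]$ are in bijection with the objects $S_x[i]$.

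The orbit graph of the connecting component is $\widetilde G$. It has non-trivial automorphisms, so it is not $A_\infty$. This proves (a).

The Auslander--Reiten triangle starting at the simple projective representation $S_y$ has as middle term the sum, over the arrows $x\to y$, of the projective representations at $x$. The arrows $x\to y$ correspond bijectively to the arrows $y\to x+\sigma$. The middle term is therefore $\bigoplus_{y\to y'}S_{y'}[1]$. Now (b) follows from $S_x=T_x[-p(x)]$.
\end{proof}

\subsection{The proof of Theorem \ref{Thm:reconstruction}}\label{Subsec:reconstruction}
The equivalence $\Phi$ preserves compact objects. An object $Y$ lies in $\D^L_{\fd}(Z)$ if and only if $\bigoplus_l\Hom^*(P\sh l,Y)$ is finite-dimensional for every compact $P$. So $\Phi$ induces an equivalence $\cS\to\cS'$ which commutes with each $\sh l$ on isomorphism classes. Note that $b_1(G)=\operatorname{rank}L-1=b_1(G')$.

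\emph{Case 1:} $b_1(G)=0$. By Proposition~\ref{Prop:Happel}, some orientations of the finite trees $G$ and $G'$ have derived equivalent path algebras. Hence $G\cong G'$ by \cite[Chapter I.5]{Ha}. The other conditions are vacuous.

\emph{Case 2:} $b_1(G)>0$. By Proposition~\ref{Prop:AR}(a), there are a bijection $f\colon G_0\to G_0'$ and elements $l_v\in L$, $m_v\in\Z$ such that
\[\Phi(T_{(v,l)})\cong T'_{(f(v),\,l+l_v)}[m_v]\quad\text{in }\cS'.\]
By Proposition~\ref{Prop:AR}(b), $f$ extends to a bijection $G_1\to G'_1$ which sends an edge $a$ from $v$ to $w$ to an edge from $f(v)$ to $f(w)$ with
\[\wt f(a)=\wt a+l_w-l_v,\qquad d'(f(a))=d(a)+m_v-m_w.\]
Oriented edges are determined by their endpoints and weights, so $f$ commutes with reversal. The two formulas give the remaining assertions.\qed

\section{Weighted generators and their intersection graphs}\label{Sec:generators}

In this section we attach a decorated graph to any generator which is compatible with weights, and compare it with $\G$.

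A \emph{weighted module} is a minimal module $(V\otimes Z,\delta)$ with an $L$-grading on $V$ for which $\delta$ has weight zero. It is a sum of shifts of the modules $\mathbf P_x$, and $\delta$ maps $\mathbf P_y$ into the summands of level less than $\lambda(y)$. Hence a weighted module is a finite iterated extension of shifts of the $P_v\sh l$. It lies in $\per^LZ$, and its underlying module lies in $\cP$.

\begin{Def}
A \emph{weighted generator} is a family $X=(X_1,\dots,X_r)$ of weighted modules such that the $\pi X_i$ generate $\per Z$ and each algebra $\Hom^*(\pi X_i,\pi X_i)$ is local with residue field $\Bbbk$. Its \emph{Ext-algebra} is
\[E=\bigoplus_{i,j}E_{ij},\qquad E_{ij}=\Hom^*(\pi X_j,\pi X_i),\]
graded by degree and by weight. We write $e_i$ for the identity of $X_i$.
\end{Def}

\subsection{The intersection graph}
Let $\tr\colon Z\to\Bbbk$ be the sum of the coefficients of the $\omega_v$. By \eqref{eq:epsilon} and \eqref{eq:chi}, the pairing $\tr(xy)$ is non-degenerate, and for homogeneous $x$ and $y$
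\begin{equation}\label{eq:trace}
\tr(xy)=(-1)^{|x||y|}\chi(\wt x)\tr(yx).
\end{equation}

Write $\bigoplus_iX_i=(V\otimes Z,\delta)$, and choose a homogeneous basis of $V$ with degrees $p_\alpha$ and weights $l_\alpha$. For an endomorphism $x$ with entries $x_{\alpha\beta}\in Z$, put
\[\tr(x)=\sum_\alpha(-1)^{(n+1)p_\alpha}\chi(l_\alpha)\tr(x_{\alpha\alpha}).\]
The entry $x_{\alpha\beta}$ has degree $|x|+p_\beta-p_\alpha$ and weight $\wt x+l_\beta-l_\alpha$. It follows that \eqref{eq:trace} holds for endomorphisms too. In particular $\tr$ vanishes on $[\delta,x]$, since $\delta$ has weight zero. So $\tr$ induces a functional on $E$, supported in degree $n$ and weight $\sigma$, whose pairing is non-degenerate and satisfies \eqref{eq:trace}.

The radical $R_i$ of $E_{ii}$ is homogeneous. Its orthogonal complement in $E_{ii}$ is spanned by an element $\omega_i$ of degree $n$ and weight $\sigma$ with $\tr(\omega_i)=1$. Put $W_{ii}=R_i\cap\ker\tr$, and $W_{ij}=E_{ij}$ for $i\ne j$. Then
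\[E=\bigoplus_i(\Bbbk e_i\oplus\Bbbk\omega_i)\ \oplus\ \bigoplus_{i,j}W_{ij}\]
and the pairing is non-degenerate on $W=\bigoplus W_{ij}$. It pairs the part of $W_{ij}$ of degree $q$ and weight $l$ with the part of $W_{ji}$ of degree $n-q$ and weight $\sigma-l$. No part is paired with itself, because $\sigma\notin2L$. Hence $W$ has a homogeneous basis with a fixed-point-free involution $a\mapsto\ba$ such that $\tr(ab)\ne0$ if and only if $b=\ba$.

\begin{Def}
The \emph{intersection graph} $G_X$ has vertices $1,\dots,r$, and its oriented edges from $i$ to $j$ are the basis elements in $W_{ij}$. It is weighted by the weights of these elements. We decorate it by $d(a)=|a|$ and $c(a)=\chi(\wt a)$, and denote the result by $\G_X$.
\end{Def}

\begin{Lem}\label{Lem:recognize}
If there is an isomorphism $E\cong Z(\G')$ which preserves degrees and vertex idempotents, then $\G_X$ is equivalent to $\G'$.
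\end{Lem}
\begin{proof}
Under the isomorphism, $\omega'_i=h_i\omega_i$ for some $h_i\in\Bbbk^\times$, and $W$ maps isomorphically onto $\rad E/\soc E$. Define an operator $\nu$ on this quotient by $\tr(xy)=(-1)^{|x||y|}\tr(y\,\nu(x))$. It is diagonal in both bases. The eigenvalue on an edge $a$ of $G_X$ is $c(a)$, and the eigenvalue on an edge $a'$ of $G'$ from $i$ to $j$ is $c'(a')h_i/h_j$. So the two graphs have equally many oriented edges with any given source, target, degree and eigenvalue. Reversal acts freely on both sets of edges and transforms these data by the same rule. We can therefore choose a bijection which preserves the data and commutes with reversal.
\end{proof}

\subsection{Generators with minimal intersection graph}
\begin{Thm}\label{Thm:generator}
Let $X$ be a weighted generator of $\per Z(\G)$. Then $G_X$ is connected and $b_1(G_X)\ge b_1(G)$. If equality holds, then $E\cong Z(\G_X)$ and $\G_X$ is equivalent to $\G$.
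\end{Thm}
\begin{proof}
We proceed in three steps.

\emph{Step 1: The objects $X_i\sh l$ generate $\per^LZ$.} If $Y\in\D^L(Z)$ is right orthogonal to all their shifts, then $\pi Y=0$ by \eqref{eq:pushdown}, and so $Y=0$. Thus they form a set of compact generators of $\D^L(Z)$, and the claim follows from \cite[Section 5]{Ke94}.

\emph{Step 2: $G_X$ is connected and $H_1(G_X;\Z)\to L/\Z\sigma$ is surjective.} Replacing each $X_i$ by some $X_i\sh{l_i}$ does not change this homomorphism. So we may assume that the edges of a spanning forest of $G_X$ have weights in $\Z\sigma$. Let $N\subset L$ be generated by $\sigma$ and the weights of all edges. Then $N/\Z\sigma$ is the image of $H_1(G_X;\Z)$.

Sort the objects $X_i\sh l$ by the component of $i$ and the class of $l$ modulo $N$. Different classes are orthogonal. By Step 1, $\per^LZ$ is the orthogonal direct sum of the thick subcategories which they generate. Each $P_v\sh l$ is indecomposable and so lies in one summand. As the weighting of $G$ is universal, any two of these objects are joined by a zigzag of non-zero morphisms, up to cohomological shifts. They all lie in the same summand, which is therefore the only one. This proves the claim, and the inequality follows.

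\emph{Step 3: The case of equality.} Now the weighting of $G_X$ is universal. Apply Lemma~\ref{Lem:potential} to the constant function $1$ on the edges of $G_X$. Define the \emph{length} of a homogeneous $x\in E_{ij}$ to be $\ell(\wt x)+h(j)-h(i)$. Then $e_i$, the edges and $\omega_i$ have lengths $0$, $1$ and $2$. A product $ab$ of two edges has length $2$, so it equals $\tr(ab)\,\omega_{s(a)}$. Thus $E\cong Z(\G_X)$ with $\varepsilon(a)=\tr(a\ba)$.

Let $\mathcal E$ be the $L$-graded dg endomorphism algebra of $\bigoplus_iX_i$. Choose a strictly unital minimal $A_\infty$-model of $\mathcal E$ on $E$ which respects weights and the idempotents $e_i$, see \cite{LH}. Its operations preserve length. There are no elements of length at least $3$, so all higher operations vanish. By Step 1 and \cite{Ke94}, we obtain triangle equivalences
\[\D^L(Z(\G))\simeq\D^L(\mathcal E)\simeq\D^L(Z(\G_X))\]
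which commute with the functors $\sh l$. Theorem~\ref{Thm:reconstruction} gives an isomorphism $G\to G_X$ which identifies the Maslov classes and is compatible with the maps to $L/\Z\sigma$. On both sides $[c]$ is the character $\chi$ of $L/\Z\sigma$. Hence the decorated graphs are equivalent.
\end{proof}

\section{Existence of weights}\label{Sec:lifts}

The purpose of this section is to show that every Morita equivalence produces a weighted generator. Write $Z'=Z(\G')$ and $\Gamma'=\Gamma(\G')$, and use primes for the objects attached to $\G'$.

\begin{Thm}\label{Thm:lifts}
Suppose that $Z$ is Morita equivalent to $Z'$, or that $\Gamma$ is Morita equivalent to $\Gamma'$. Then $\per Z$ has a weighted generator whose Ext-algebra is isomorphic to $Z'$, by an isomorphism which preserves degrees and vertex idempotents.
\end{Thm}

We first give a criterion for the existence of weights and then treat the two cases separately.

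\subsection{A criterion}
For $\xi\in T$, let $\xi^*$ denote the twist of modules by $\xi$. An object $X$ is \emph{$T$-invariant} if $\xi^*X\cong X$ for all $\xi$. The elements $\xi$ with $\xi^*X\cong X$ form a subgroup of $T$. So $X$ is $T$-invariant as soon as this subgroup contains a non-empty open set.

\begin{Prop}\label{Prop:gradable}
Let $X\in H^0\cM$. If $X$ is $T$-invariant, or if $\Hom(X,X[1])=0$, then $X$ is isomorphic to the underlying module of a weighted module. In particular, $X\in\cP$.
\end{Prop}
\begin{proof}
Take $X=(V\otimes Z,\delta)$ minimal. Let $K$ be the group of degree zero $Z$-linear automorphisms of $V\otimes Z$. It is a connected linear algebraic group, and $K\rtimes T$ acts on the affine scheme of differentials on $V\otimes Z$.

The tangent space of this scheme at $\delta$ consists of the degree one cocycles in the endomorphism complex of $X$, and the image of the Lie algebra of $K$ consists of the coboundaries. If $\Hom(X,X[1])=0$, then the orbit $K\delta$ is open. Hence $\xi\delta\in K\delta$ for all $\xi$ in an open neighbourhood of $1$, and $X$ is $T$-invariant.

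Assume now that $X$ is $T$-invariant. By minimality, $T\delta\subset K\delta$. So the stabilizer of $\delta$ in $K\rtimes T$ maps onto $T$, and so does a maximal torus $T'$ of the stabilizer \cite[Proposition 11.14]{Bo}. The group $K$ is the semidirect product of a unipotent group with the group of automorphisms of $V$ which preserve degrees and vertices. Let $D$ be a maximal torus of the latter. Then $D\times T$ is a maximal torus of $K\rtimes T$. After moving $\delta$ within its orbit, which does not change the isomorphism class of $X$, we may assume that $T'\subset D\times T$.

Now $V$ is graded by the character lattice $L'\supset L$ of $T'$, and $\delta$ has weight zero. The entries of $\delta$ have weights in $L$, so $X$ splits as a direct sum indexed by the cosets of $L$ in $L'$. Translating the weights of each summand into $L$ makes $X$ a weighted module.
\end{proof}

Below we use families of modules. Let $F\colon\D(A')\to\D(A)$ be a Morita equivalence and $R$ a commutative $\Bbbk$-algebra. The same bimodule gives an equivalence $\D(A'\otimes R)\to\D(A\otimes R)$, compatible with derived base change. It preserves compact objects. It also preserves the modules $Y$ which are perfect over $R$, since these are characterized by $\RHom_A(P,Y)$ being perfect over $R$ for all $P\in\per A$. The action of $T$ on $A=Z$ or $A=\Gamma$ is given by an automorphism of $A\otimes\Bbbk[T]$. In both cases we put
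\[g_\xi=F^{-1}\xi^*F,\qquad\xi\in T.\]

\subsection{The case of zigzag algebras}
\begin{Prop}\label{Prop:zigzagcase}
If $F\colon\D(Z')\to\D(Z)$ is a Morita equivalence, then each $F(P'_v)$ is $T$-invariant.
\end{Prop}
\begin{proof}
The objects $g_\xi(P_v')$ are the derived fibres of a compact object of $\D(Z'\otimes\Bbbk[T])$. Its derived tensor product over $Z'$ with $Z'/\rad Z'$ is a perfect complex over $\Bbbk[T]$, graded by the vertices of $G'$. At $\xi=1$, the cohomology of the fibre is one-dimensional and placed at $v$ in degree $0$. By semicontinuity, and because $g_\xi(P'_v)\neq0$, the same holds for $\xi$ in an open neighbourhood of $1$. For such $\xi$, the minimal model of $g_\xi(P_v')$ is $(P'_v)^z$ for some $z$, and $z=0$ by \eqref{eq:nilpotent}. Thus $\xi^*F(P_v')\cong F(P_v')$ on a non-empty open set.
\end{proof}

\subsection{The case of Ginzburg algebras}
Here the analogue of Proposition~\ref{Prop:zigzagcase} can fail, because the simple modules move under the translations $\theta_z$. We correct the equivalence by a translation. Note that a Morita equivalence preserves $\D_{\fd}$.

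\begin{Prop}\label{Prop:ginzburgcase}
Let $F\colon\D(\Gamma')\to\D(\Gamma)$ be a Morita equivalence. Then there is $z\in\bigoplus_vU'_v$ such that each $F\theta_z(P_v')$ is $T$-invariant.
\end{Prop}
\begin{proof}
Fix $v$. Write $U=U'_v$ and $Y_z=(P'_v)^z$ for $z\in U$. The objects $g_\xi(Y_z)$ are the derived fibres of a dg $\Gamma'\otimes\Bbbk[T\times U]$-module $\mathcal Y$ which is perfect over $\Bbbk[T\times U]$. For each loop $a$ in the basis of $U$, the trace of $x_a$ on the perfect complex $\mathcal Y$ is a regular function. These functions are the coordinates of a morphism
\[\rho\colon T\times U\longrightarrow U .\]

By semicontinuity, there is an open set $\Omega\supset\{1\}\times U$ on which $g_\xi(Y_z)$ has one-dimensional cohomology, placed at $v$ in degree $0$. For $(\xi,z)\in\Omega$ we have $g_\xi(Y_z)\cong(P'_v)^{z'}$ for some $z'$. Since $g_\xi$ is an equivalence, \eqref{eq:central} shows that $z'\in U$. Taking traces gives $z'=\rho(\xi,z)$.

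It follows that $\rho(1,z)=z$, and that $\rho(\xi\xi',z)=\rho(\xi,\rho(\xi',z))$ on a non-empty open subset of $T\times T\times U$, hence everywhere. So $\rho$ is a regular action of a torus on an affine space. Every such action has a fixed point \cite{BB}; call it $z_v$. Then $g_\xi(Y_{z_v})\cong Y_{z_v}$ whenever $(\xi,z_v)\in\Omega$, so $F(Y_{z_v})$ is $T$-invariant. Take $z=(z_v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:lifts}]
For zigzag algebras, the objects $F(P'_v)$ generate $\per Z$ and have Ext-algebra $Z'$. They admit weights by Propositions~\ref{Prop:zigzagcase} and~\ref{Prop:gradable}.

For Ginzburg algebras, replace $F$ by the equivalence $F\theta_z$ of Proposition~\ref{Prop:ginzburgcase}. By Proposition~\ref{Prop:gradable}, the objects $F(P_v')$ admit weights and $F(\cP')\subset\cP$. Their Ext-algebra is $Z'$. It remains to show that they generate $\cP$. The same two propositions, applied to $F^{-1}$ and a universal weighting of $G'$, give $w\in\bigoplus_vU_v$ with $F^{-1}\theta_w(\cP)\subset\cP'$. Thus
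\[\theta_w(\cP)\subset F(\cP')\subset\cP .\]
By \eqref{eq:nilpotent} we have $w=0$, and hence $F(\cP')=\cP$.
\end{proof}

\section{A complete derived invariant}

In this section we deduce the results of the introduction. The field $\Bbbk$ is again arbitrary.

\subsection{The classification}
\begin{Thm}\label{Thm:main}
Let $\G$ and $\G'$ be decorated graphs. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Gamma(\G)$ and $\Gamma(\G')$ are Morita equivalent.
\item $Z(\G)$ and $Z(\G')$ are Morita equivalent.
\item $\G$ and $\G'$ are equivalent.
\end{enumerate}
\end{Thm}
\begin{proof}
Lemma~\ref{Lem:sufficient} shows that (iii) implies (i) and (ii). Assume (i) or (ii). Morita equivalences are preserved by field extension, and $H^1(G;\Bbbk^\times)=\Hom(H_1(G;\Z),\Bbbk^\times)$ embeds in the corresponding group for a larger field. So we may assume that $\Bbbk$ is algebraically closed.

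By Theorem~\ref{Thm:lifts} and Lemma~\ref{Lem:recognize}, $\per Z(\G)$ has a weighted generator $X$ with $\G_X$ equivalent to $\G'$. Theorem~\ref{Thm:generator} gives $b_1(G')\ge b_1(G)$. By symmetry equality holds, and the second part of that theorem shows that $\G_X$ is equivalent to $\G$.
\end{proof}

\begin{Ex}
Let $G$ be a cycle with $m\ge1$ vertices and let $c=1$. Then $\mu$ is an integer up to sign, and $(m,|\mu|)$ is a complete invariant. For the quiver in degree zero with $m_+$ clockwise and $m_-$ anticlockwise arrows, $|\mu|=(n-2)|m_+-m_-|$. So the pair $\{m_+,m_-\}$ is an invariant for $n\ge3$, while the orientation is irrelevant for $n=2$.
\end{Ex}

\begin{Ex}
Let $Q$ have two vertices and three parallel arrows. The invariant is the multiset of degrees up to translation and reflection. For the degrees $(0,2,4)$ and $(0,2,6)$, the Euler forms of $Z_n(Q)$ agree. The Maslov classes are $\pm(4,8)$ and $\pm(4,12)$ in $H^1(G;\Z)\cong\Z^2$, and lie in the same $\mathrm{GL}_2(\Z)$-orbit. Nevertheless the two algebras are not Morita equivalent.
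\end{Ex}

The classification includes many algebras to which silting theory does not apply. Recall that a generator $P$ is \emph{silting} if $\Hom(P,P[i])=0$ for all $i>0$. The necessity in the next statement is proved by the argument used for gentle algebras in \cite[Lemma 5.5]{JSW}.

\begin{Prop}\label{Prop:silting}
The category $\per\Gamma(\G)$ has a silting object if and only if $|\mu(\gamma)|\le(n-2)m$ for every embedded cycle $\gamma$ in $G$, where $m$ is the length of $\gamma$.
\end{Prop}
\begin{proof}
For $\gamma=a_1\cdots a_m$, the path $x_\gamma=x_{a_1}\cdots x_{a_m}$ has degree $-\frac12(\mu(\gamma)+(n-2)m)$. Also $|x_ax_{\ba}|=2-n\le0$. If the inequalities hold, then every closed path in the $x_a$ has non-positive degree. Since the degrees of the paths starting at a given vertex are then bounded above, we can use their maxima to shift the projective modules so that all $x_a$ have non-positive degree. The sum of the shifted modules is silting.

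If an inequality fails, then $|x_\gamma|>0$ for one orientation of $\gamma$. Killing all generators other than the $x_{a_i}$ defines a dg algebra homomorphism from $\Gamma$ to a path algebra with zero differential. Hence all powers of $x_\gamma$ are non-zero in $H^*(\Gamma)$. But in a category with a silting object, $\Hom(Y,Y[i])=0$ for each $Y$ and $i\gg0$.
\end{proof}

\subsection{Fukaya categories of plumbings}
Let $n\ge3$ and let $M$ be a plumbing of copies of $T^*S^n$ along $G$, with arbitrary signs and an arbitrary grading structure. Self-plumbings are allowed. By \cite[Theorem 1.1 and Section 6]{KL}, the wrapped Fukaya category $\mathcal W(M)$ is Morita equivalent to the following dg path algebra. Each edge of $G$ gives two opposite closed arrows whose degrees add up to $2-n$. Each vertex carries a loop of degree $1-n$, whose differential is the sum, with signs, of the products of opposite arrows at that vertex. This algebra is $\Gamma(\G_M)$ for a decorated graph $\G_M=(G,d,c)$ with $c$ taking values in $\{\pm1\}$. We call the Maslov class of $\G_M$ the Maslov class of the graded plumbing.

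\begin{Cor}\label{Cor:plumbing}
Let $M$ and $M'$ be two such graded plumbings of the same dimension. Then $\mathcal W(M)$ and $\mathcal W(M')$ are Morita equivalent if and only if $\G_M$ and $\G_{M'}$ are equivalent. In particular, if $M$ and $M'$ are Liouville isomorphic, then their graphs are isomorphic.
\end{Cor}
\begin{proof}
The first assertion is Theorem~\ref{Thm:main}. For the second, transport a grading structure from $M$ to $M'$. There is no choice of background class, because $H^2(M;\Z/2)=0$ for $n\ge3$. The isomorphism then induces an equivalence of wrapped Fukaya categories.
\end{proof}

\subsection{Spherical generators}
Let $X_1,\dots,X_r\in\per Z(\G)$ satisfy $\Hom^*(X_i,X_i)\cong\Bbbk\oplus\Bbbk[-n]$. Their \emph{intersection graph} has one oriented edge of degree $q$ from $i$ to $j$ for each element of a basis of $\Hom(X_j,X_i[q])$, where $i\ne j$.

\begin{Thm}\label{Thm:spherical}
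If $X_1,\dots,X_r$ generate $\per Z(\G)$, then
\[\sum_{i<j}\dim\Hom^*(X_i,X_j)\ \ge\ r-1+b_1(G).\]
If equality holds, then their intersection graph is isomorphic to $G$, by an isomorphism which identifies the Maslov classes. In particular, $r=|G_0|$ in this case.
\end{Thm}
\begin{proof}
The hypotheses and the dimensions are unchanged by field extension, so let $\Bbbk$ be algebraically closed. Since $n\ge2$, we have $\Hom(X_i,X_i[1])=0$. By Proposition~\ref{Prop:gradable}, the $X_i$ underlie a weighted generator $X$. The graph $G_X$ is their intersection graph. It has $r$ vertices and $\sum_{i<j}\dim\Hom^*(X_i,X_j)$ edges. Now apply Theorem~\ref{Thm:generator}.
\end{proof}

\begin{Rem}
If $G$ has no loops, then the modules $P_v$ attain the bound. For graphs without loops and $\Bbbk$ algebraically closed, the proof of Theorem~\ref{Thm:main} also applies to any $\Bbbk$-linear triangle equivalence $F$ of derived categories. Indeed, the objects $F(P'_v)$ and $F^{-1}(P_v)$ then have no self-extensions of degree one, so Proposition~\ref{Prop:gradable} applies to them directly and no families are needed.
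\end{Rem}

\end{document}
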